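\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Uu}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par}

\begin{document}

\title{A sharp backward $\lambda$-Lemma for the heat flow\\ at arbitrary critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weber's backward $\lambda$-Lemma concerns the heat flow on the loop space of a closed Riemannian manifold near a nondegenerate critical point. It says that the time-$T$ preimages of a disk transversal to the unstable manifold converge in $C^1$ to the stable manifold, with error $O(e^{-\mu T/16})$ for $\mu$ in the spectral gap. We remove nondegeneracy, prove convergence in $C^\infty$ to the strong stable manifold, and expand the error to all orders. For disks of smaller codimension we prove convergence of jets along the whole local stable set. In Weber's setting the optimal rate is $e^{\lambda_kT}$, where $\lambda_k$ is the largest negative eigenvalue of the Jacobi operator, and it holds for all derivatives.
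\end{abstract}

\section{Introduction and main results}

Let $M$ be a closed Riemannian manifold, let $V\in C^\infty(S^1\times M)$, and let $\Lambda M=W^{1,2}(S^1,M)$ be the {\bf loop space}, where $S^1=\mathbb R/\mathbb Z$. The {\bf heat equation}
\[
 \partial_su-\nabla_t\partial_tu-\operatorname{grad}V_t(u)=0
\]
is the downward $L^2$ gradient equation of the {\bf action} $\int_0^1(\frac12|\dot\gamma|^2-V_t(\gamma))\,dt$. It generates a forward semi-flow $\varphi_s$ on $\Lambda M$, and each map $\varphi_s$ is smooth \cite[\S3.4]{Henry}. The Hessian of the action at a critical point $x$ is represented by the {\bf Jacobi operator}
\[
 A\xi=-\nabla_t\nabla_t\xi-R(\xi,\dot x)\dot x-\nabla_\xi\nabla V_t(x).
\]
It is self-adjoint on $L^2$ with eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$. We write $k$ for the number of negative eigenvalues and $k_0$ for $\dim\ker A$.

Suppose $k_0=0$ and $\Dd$ is a disk transversal to the unstable manifold of $x$. Weber \cite{W} proved that near $x$ the preimage $\varphi_T^{-1}\Dd$ is a graph which converges in $C^1$ to the stable manifold. His bound on the error is $O(e^{-\mu T/16})$, where $0<\mu<\min\{-\lambda_k,\lambda_{k+1}\}$. In this paper we determine the true rate, control all higher derivatives, and allow $x$ to be degenerate.

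\subsection{Some history}

The $\lambda$-Lemma is due to Palis \cite{Palis}. Its quantitative versions rest on Shilnikov's boundary value problem \cite{Sh}, which is called the mixed Cauchy problem in \cite{W}. In finite dimensions Deng obtained estimates for higher derivatives and leading exponential terms \cite{D1}, and he also treated nonhyperbolic equilibria \cite{D2}. Chow and Deng \cite{CD} applied Shilnikov's method to parabolic equations. Hale and Lin \cite{HL} proved inclination lemmas at hyperbolic fixed points of noninvertible maps of Banach spaces. Weber used his lemma to construct stable foliations \cite{W2} and proved a finite dimensional version with rate $e^{-\mu T/8}$ in \cite{W3}.

Complete expansions are classical for the Dulac map of a planar saddle; see \cite{MV}. The closest result in higher dimensions that we know is by Helffer and Sj\"ostrand \cite{HS}; see also \cite{BFRZ}. They expand a Lagrangian manifold moving past a hyperbolic point of a finite dimensional Hamiltonian flow. For a single trajectory of a parabolic equation such expansions go back to Foias and Saut \cite{FS}. We know of no earlier complete expansion in the $\lambda$-Lemma for a parabolic semi-flow, or at a critical point of arbitrary degeneracy.

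\subsection{Main results}

\begin{hypothesis}[Local setup]\label{hyp}
Let $x$ be any critical point. By means of $\exp_x$ identify a neighborhood of $x$ with a neighborhood of $0$ in $X=W^{1,2}(S^1,x^*TM)$.

(a) Fix $m\ge1$ such that
\[
 a:=\lambda_m<b:=\lambda_{m+1}.
\]
Fix $\beta\in(a,b)$, with $\beta>0$ if $b>0$. Let $X^-$ be the span of the first $m$ eigenvectors, $X^+$ its $L^2$ orthogonal complement, and $\pi_\pm$ the projections. Let $\rho>0$ be sufficiently small, depending only on $x,m,\beta$. With $\Bb_\rho\subset X$ the open ball of radius $\rho$, set
\[
 \Bb^+=\Bb_\rho\cap X^+,\qquad \Uu=\{y\in\Bb_{5\rho}\mid\pi_+y\in\Bb^+\}.
\]

(b) Let $\zeta:(-\infty,0]\to\Lambda M$ be a heat flow trajectory. Set $\gamma=\zeta(0)$ and $\gamma_T=\zeta(-T)$. Assume that $\gamma_T\to x$ and $\|\gamma_T\|=O(e^{\beta T})$ as $T\to\infty$. The second condition is void if $b>0$.

(c) Let $E$ be the space of solutions $v$ of the linearized equation along $\zeta$ with $\|v(-T)\|=O(e^{\beta T})$, and set $E(s)=\{v(s)\mid v\in E\}$. Let $\Dd\subset\Lambda M$ be a smooth submanifold of codimension $m$ through $\gamma$ which is {\bf transversal}, that is, $T_\gamma\Dd+E(0)=T_\gamma\Lambda M$.
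\end{hypothesis}

The space $E$ has dimension $m$. If $k_0=0$ and $m=k$, then $E(0)=T_\gamma W^u(x)$, so $\Dd$ is any disk of complementary dimension transversal to the unstable manifold at any of its points.

Suppose $b>0$. The points of $\Uu$ whose forward trajectories stay in $\Bb_{5\rho}$ and are $O(e^{-\beta s})$ form the {\bf local strong stable manifold}. It is the graph of a smooth map $G^\infty:\Bb^+\to X^-$; see Proposition~\ref{prop:stable}. For $m=k+k_0$ the decay condition just means exponential convergence. If in addition $k_0=0$, we get the usual local stable manifold. For a map $F$ on $\Bb^+$ we set
\[
 |F|_r=\max_{0\le j\le r}\,\sup_{z\in\Bb^+}\|d^jF(z)\| .
\]
Since $X^-$ is a finite dimensional space of smooth vector fields, values in $X^-$ may equally be measured in any $C^\ell(S^1)$ norm.

\begin{theorem}[Backward $\lambda$-Lemma]\label{thm:main}
Assume Hypothesis~\ref{hyp} with $b>0$. For all large $T$ the connected component of $\gamma_T$ in $\varphi_T^{-1}\Dd\cap\Uu$ is the graph of a smooth map $G^T:\Bb^+\to X^-$. For every $r$ we have $|G^T-G^\infty|_r\to0$ as $T\to\infty$.
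\end{theorem}

Call $\zeta$ {\bf fast} if $\gamma_T\to x$ exponentially and {\bf slow} otherwise. By Lemma~\ref{le:ancient} a nonconstant fast trajectory satisfies
\begin{equation}\label{eq:fast}
 \gamma_T=e^{\lambda T}c+O(e^{(\lambda-\delta)T}),\qquad Ac=\lambda c,\quad c\ne0,\quad\lambda<0<\delta .
\end{equation}
For the constant trajectory set $\lambda=-\infty$. For each eigenvalue $\lambda\in(a-b,0]$ we define in Section~\ref{sec:stable} \emph{injective} linear maps
\[
 \Theta_\lambda(z):\ker(A-\lambda)\to X^-,\qquad z\in\Bb^+ .
\]
They are smooth in $z$ and depend neither on $\zeta$ nor on $\Dd$.

\begin{theorem}[Complete expansion, fast case]\label{thm:fast}
In Theorem~\ref{thm:main} let $\zeta$ be fast.
\begin{enumerate}
\item[\rm(a)] There are exponents $0<\sigma_1<\sigma_2<\cdots$, finite in number or tending to infinity, and polynomials $P_i(T)$ whose coefficients are smooth maps $\Bb^+\to X^-$, such that for all $r$ and $N$
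\[
 \Bigl|G^T-G^\infty-\sum_{\sigma_i\le N}e^{-\sigma_iT}P_i(T)\Bigr|_r=O(e^{-NT}).
\]
Each $\sigma_i$ is an integer combination of eigenvalues of $A$.
\item[\rm(b)] If $\lambda>a-b$, then for some $\delta>0$ and all $r$
\[
 |G^T-G^\infty-e^{\lambda T}\Theta_\lambda c|_r=O(e^{(\lambda-\delta)T}).
\]
\item[\rm(c)] If $\lambda<a-b$, then $|G^T-G^\infty|_r=O(e^{(a-b)T})$ for all $r$. If $\lambda=a-b$, the bound is $O(Te^{(a-b)T})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Complete expansion, slow case]\label{thm:slow}
In Theorem~\ref{thm:main} let $\zeta$ be slow, and let $c_T$ be the $L^2$ projection of $\gamma_T$ to $\ker A$. Then $\gamma_T=c_T+O(\|\gamma_T\|^2)$. There are homogeneous polynomials $Q_j(z):\ker A\to X^-$ of degree $j$, smooth in $z$ and independent of $\zeta$ and $\Dd$, such that $Q_1=\Theta_0$ and for all $r$ and $n$
\[
 \Bigl|G^T-G^\infty-\sum_{j=1}^nQ_j(c_T)\Bigr|_r=O(\|\gamma_T\|^{n+1}).
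\]
In particular $\|G^T(z)-G^\infty(z)\|$ is comparable to $\|\gamma_T\|$ for every $z\in\Bb^+$.
\end{theorem}

A degenerate critical point may also attract trajectories slowly, and these do not lie on the graph of $G^\infty$. The gaps with $b\le0$ account for them.

\begin{theorem}[The whole stable set]\label{thm:jets}
Assume Hypothesis~\ref{hyp} with $b\le0$. Let $y$ be a point whose forward trajectory stays in $\Bb_{2\rho}$ and tends to $0$, at whatever rate. Set $z=\pi_+y$. For large $T$ there is a smooth $X^-$-valued map $G^T$, defined near $z$, whose graph is open in $\varphi_T^{-1}\Dd$ and which satisfies
\[
 \|d^jG^T(z)-G^\infty_j(y)\|=O(e^{(a-jb+\eps)T})
\]
for every $\eps>0$ and every $j\ge0$ with $jb>a$. The $j$-linear maps $G^\infty_j(y)$ are independent of $\zeta$ and $\Dd$, and $G^\infty_0(y)=\pi_-y$. If $m=k$ and $k_0>0$, then $b=0$ and all jets converge at rate $e^{(\lambda_k+\eps)T}$.
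\end{theorem}

Now we return to the setting of \cite{W}. Let $k_0=0$ and $m=k$. Let $S\subset W^u(x)$ be a small descending sphere, whose backward trajectories stay in $\Bb_\rho$. Fix a small $\varkappa>0$ and for $\gamma\in S$ let $G^T_\gamma$ be the graph map of the disk $\Dd_\gamma=\gamma+(\Bb_\varkappa\cap X^+)$. After the smooth change of coordinates which flattens $W^u(x)$, these are the disks of \cite[Theorems~1 and~2]{W}.

\begin{corollary}[Optimal uniform rate]\label{cor}
For some $T_0$ the map $(T,\gamma,z)\mapsto G^T_\gamma(z)-G^\infty(z)$ is smooth on $(T_0,\infty)\times S\times\Bb^+$. This map and each of its derivatives is $O(e^{\lambda_kT})$, uniformly in $\gamma$ and $z$. Moreover
\[
 \|dG^T_\gamma(z)v-dG^\infty(z)v\|\le Ce^{\lambda_kT}\|v\|_{L^2},\qquad v\in X^+ .
\]
The rate is optimal for every $M$, $V$ and $x$: there is $\gamma\in S$ such that $e^{-\lambda_kT}(G^T_\gamma(z)-G^\infty(z))$ has a nonzero limit for every $z\in\Bb^+$.
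\end{corollary}

\begin{remark}[Exact rate]
Let $\zeta$ be fast and nonconstant. At $z=\pi_+\gamma_T$ the difference $G^T-G^\infty$ equals $e^{\lambda T}(c+o(1))$, so the series in Theorem~\ref{thm:fast}(a) is not zero. Hence $|G^T-G^\infty|_r\sim C_rT^ne^{-\sigma T}$, where $C_r>0$ and $n,\sigma$ are the same for all $r$.
\end{remark}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $M$ be a flat torus and $x$ the constant loop $0$.

(i) If $V$ is quadratic near $0$, the flow is linear near $x$. Let $u_i$ be the coordinates in an eigenbasis and $j\ge1$. Take $\gamma=x$ and $\Dd=\{u_1=\dots=u_{m-1}=0,\ u_m=u_{m+1}^j\}$. On the preimage $u_m=e^{(a-jb)T}u_{m+1}^j$. Thus the exponent in Theorem~\ref{thm:fast}(c) is attained. In Theorem~\ref{thm:jets} the exponent $a-jb$ cannot be lowered and the range of $j$ cannot be enlarged. For $a=b$ and $j=1$ the limit depends on $\Dd$, so a gap is needed.

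(ii) The factor $T$ in Theorem~\ref{thm:fast}(c) occurs. Let $V=\frac12(3q_1^2+2q_2^2-q_3^2)-q_1q_2q_3$ near $0$ and $m=2$, so that $a=-2$ and $b=1$. Take $\zeta(s)=(\eps e^{3s},0,0)$ and $\Dd=\Dd_\gamma$. Let $v$ be the spatially constant solution of the linearized equation with $v(0)=(0,0,1)$. Its slope $\kappa=v_2/v_3$ obeys $\dot\kappa=3\kappa-\eps e^{3s}(1-\kappa^2)$, so $\kappa(-T)\sim\eps Te^{-3T}$. The vector $v(-T)$ is tangent to the graph of $G^T$ at $z=0$, whereas $dG^\infty(0)=0$.
\end{remark}

\subsection{Outlook}

The proofs use the heat equation only through smoothness of $\varphi_s$, self-adjointness and discrete spectrum of $A$, and the facts in Sections~\ref{sec:local} and~\ref{sec:semigroups}. They therefore apply to other semilinear parabolic equations with these properties. As in \cite{W}, we describe the preimages only near $x$. We do not claim that the series converge, and for $b\le0$ we prove upper bounds but no expansion.

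\subsection{Application}

For $V=0$ the critical points are the closed geodesics and the constant loops. All of them are degenerate, since $\ker A$ contains $\dot x$ or the constant vector fields. So the lemma of \cite{W} does not apply to the unperturbed energy. Take $m=k+k_0$, so that $a=0$ and $b$ is the first positive eigenvalue. Then Theorem~\ref{thm:main} applies for every metric and every trajectory emanating from $x$. The error is comparable to $\|\gamma_T\|$ if $\zeta$ is slow or $\lambda>-b$, and it is $O(Te^{-bT})$ otherwise.

\section{Toolbox}

\noindent{\bf Convention.} We write $\bar s=T-s$. Constants $C$ and the symbols $O$ and $o$ are uniform in $s$, $T$ and $z$. They may depend on $r$, on the exponents involved, and on the data in Hypothesis~\ref{hyp}. Estimates in $|\cdot|_r$ are meant for $T$ large, depending on $r$.

\subsection{Local semi-flow}\label{sec:local}

In the chart $\exp_x$ the heat equation reads
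\begin{equation}\label{eq:local}
 \dot\xi+A\xi=f(\xi),
\end{equation}
where from now on the dot is $d/ds$, and
\[
 f(\xi)=f_0(t,\xi)+f_1(t,\xi)\nabla_t\xi+f_2(t,\xi)(\nabla_t\xi,\nabla_t\xi).
\]
The coefficients are smooth, $f(0)=0$, and $df(0)=0$. See \cite[\S2.1--2.2]{W}; that computation does not use nondegeneracy. Set $Y=L^1$. Since $X\subset C^0$ and $L^2\cdot L^2\subset L^1$, there is a ball about $0$ in $X$ on which $f$ is a smooth map to $Y$ with every derivative bounded. A {\bf solution} is a continuous $X$-valued map satisfying the variation of constants formula.

\subsection{Semigroups and splittings}\label{sec:semigroups}

We give $X$ the equivalent norm $\|v\|^2=\langle(A-\lambda_1+1)v,v\rangle_{L^2}$. For $s\le1$ the spectral theorem gives $\|e^{-sA}\|_{\Ll(L^2,X)}\le Cs^{-1/2}$. The inequality $\|v\|_\infty^2\le C\|v\|_{L^2}\|v\|$ then gives the bound $Cs^{-1/4}$ from $L^2$ to $L^\infty$, and by duality from $L^1$ to $L^2$. Hence there is $c_0$ such that for all $s>0$
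\begin{equation}\label{eq:semigroup}
\begin{aligned}
 \|e^{-sA}\pi_+\|_{\Ll(X)}&\le e^{-bs},&
 \|e^{-sA}\pi_+\|_{\Ll(Y,X)}&\le c_0\max\{1,s^{-3/4}\}e^{-bs},\\
 \|e^{sA}\pi_-\|_{\Ll(X)}&\le e^{as},&
 \|e^{sA}\pi_-\|_{\Ll(Y,X)}&\le c_0e^{as}.
\end{aligned}
\end{equation}
The same holds for the splitting at any other gap.

\subsection{The linear mixed Cauchy problem}

On $J=[0,T]$ consider
\begin{equation}\label{eq:lin}
 \dot w+Aw=B(s)w+g(s),\qquad \pi_+w(0)=v,\qquad \pi_-w(T)=K\pi_+w(T)+q .
\end{equation}
Here $B:J\to\Ll(X,Y)$ and $g:J\to Y$ are continuous, and $K\in\Ll(X^+,X^-)$ has norm at most $1$. Set $c_1=c_0(3+4(b-a))$. For $\alpha\in[a,b]$ set
\[
 d_\alpha=\min\{\alpha-a,b-\alpha\},\qquad
 I_\alpha=\int_J\bigl(2c_1\|B(s)\|-d_\alpha\bigr)_+ds,
\]
and $\|w\|_\alpha=\sup_Je^{\alpha s}\|w(s)\|$. Let $[g]_\alpha=\|g\|_\alpha$ if $a<\alpha<b$, and $[g]_\alpha=\|g\|_\alpha+\int_Je^{\alpha s}\|g(s)\|\,ds$ if $\alpha\in\{a,b\}$. The following lemma loses nothing in the exponent when $B$ is integrable, as in Levinson's theorem \cite{Lev}.

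\begin{lemma}\label{le:lin}
Assume $\|B(s)\|\le\kappa_0:=d_\beta/(2c_1)$ on $J$, and let $\alpha\in[a,b]$.
\begin{enumerate}
\item[\rm(i)] Problem \eqref{eq:lin} has a unique solution, and
\begin{equation}\label{eq:est}
 \|w\|_\alpha\le Ce^{2I_\alpha}\bigl(\|v\|+e^{\alpha T}\|q\|+[g]_\alpha\bigr).
\end{equation}
\item[\rm(ii)] If $\alpha>a$, the same holds on $J=[0,\infty)$ without the terminal condition. If $\alpha<b$, it holds on $J=(-\infty,0]$, with $T=0$, without the initial condition. Here $I_\alpha$ and $[g]_\alpha$ are assumed finite, and uniqueness is among maps with $\|w\|_\alpha<\infty$.
\item[\rm(iii)] Let the problem depend smoothly on a parameter $z$, with $|K|_r\le C$ and $|B(s)|_r\le C$. If $\alpha\in\{a,b\}$, assume also $\int_J|B(s)|_r\,ds\le C$. Then \eqref{eq:est} holds with $w,v,q,g$ measured in $|\cdot|_r$ and $I_\alpha$ formed with $|B(s)|_0$.
\end{enumerate}
\end{lemma}

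\begin{proof}
For $B=0$ the solution is $w_0=e^{-sA}v+e^{\bar sA}(Ke^{-TA}v+q)+\Kk g$, where
\[
 \Kk g(s)=\int_0^se^{-(s-\sigma)A}\pi_+g\,d\sigma-\int_s^Te^{(\sigma-s)A}\pi_-g\,d\sigma
 +e^{\bar sA}K\int_0^Te^{-(T-\sigma)A}\pi_+g\,d\sigma .
\]
So \eqref{eq:lin} is equivalent to $w=w_0+\Kk(Bw)$.

Let $\theta:J\to[0,\frac{b-a}2]$ be continuous and let $\omega>0$ satisfy $a+\theta\le-\dot\omega/\omega\le b-\theta$. Then $e^{-b(s-\sigma)}\omega(\sigma)$ for $\sigma\le s$, and $e^{a(\sigma-s)}\omega(\sigma)$ for $\sigma\ge s$, are at most $\omega(s)\exp(-|\int_\sigma^s\theta|)$. The integral of $\theta(\sigma)\exp(-|\int_\sigma^s\theta|)$ over either side of $s$ is at most $1$. The singularity in \eqref{eq:semigroup} adds at most $4\sup\theta$. Therefore
\begin{equation}\label{eq:key}
 \|g\|\le\theta\omega\ \text{ on }J\quad\Longrightarrow\quad\|\Kk g\|\le c_1\omega\ \text{ on }J .
\end{equation}
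For $a<\alpha<b$ the choice $\theta=d_\alpha$ gives $\|\Kk g\|_\alpha\le c_1d_\alpha^{-1}\|g\|_\alpha$. For $\alpha\in\{a,b\}$ the bound $\|\Kk g\|_\alpha\le C[g]_\alpha$ follows directly from \eqref{eq:semigroup}. In both cases $\|w_0\|_\alpha\le2\|v\|+e^{\alpha T}\|q\|+C[g]_\alpha$.

Now take $\theta=2c_1\|B\|$ and $\omega(0)=1$, and let $-\dot\omega/\omega$ be the point of $[a+\theta,b-\theta]$ nearest to $\alpha$. By \eqref{eq:key} the operator $w\mapsto\Kk(Bw)$ has norm at most $\frac12$ for the norm $\sup\|w\|/\omega$. Since $|\log\omega(s)+\alpha s|\le I_\alpha$, this proves (i).

In (ii) the condition on $\alpha$ makes the boundary term at infinity in the variation of constants formula vanish. The rest of the proof is unchanged. For (iii) differentiate \eqref{eq:lin}. The derivative $d^jw$ solves the same problem with data $d^jv$, $d^jg$, $d^jq$, plus terms $d^iB\,d^{j-i}w$ and $d^iK\,\pi_+d^{j-i}w(T)$ with $i\ge1$. Induction on $j$ gives the estimate.
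\end{proof}

Note that $I_\beta=0$. Suppose $\|B(s)\|\le\eps_1(s)+\eps_2(\bar s)$ for fixed functions $\eps_i$ tending to zero at infinity. Then $I_\alpha$ is bounded independently of $T$ for each $\alpha\in(a,b)$. If the $\eps_i$ are integrable, this holds for $\alpha=a$ and $\alpha=b$ as well. On a half-line the solutions for two admissible weights coincide, since one weighted space contains the other.

From now on $\rho$ is so small that
\begin{equation}\label{eq:rho}
 \|df\|\le\kappa_0/2\quad\text{on }\Bb_{5\rho}.
\end{equation}
The difference of two solutions $\xi,\xi'$ of \eqref{eq:local} in $\Bb_{5\rho}$ solves the linear equation with $g=0$ and $B=\int_0^1df(\xi'+\tau(\xi-\xi'))\,d\tau$. So Lemma~\ref{le:lin} applies to such differences, and with $\xi'=0$ to $\xi$ itself.

\subsection{Local strong stable manifold theorem}\label{sec:stable}

\begin{proposition}\label{prop:stable}
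Let $b>0$. For each $z\in\Bb^+$ there is a unique solution $\eta=\eta_z:[0,\infty)\to\Bb_{5\rho}$ of \eqref{eq:local} with $\pi_+\eta(0)=z$ and $\|\eta\|_\beta<\infty$. It satisfies $\|\eta\|_\beta\le2\|z\|$, is smooth in $z$, and obeys $|\eta(s)|_r\le Ce^{-bs}$ for every $r$.
\end{proposition}

\begin{proof}
This is the standard contraction method. By \eqref{eq:key} and \eqref{eq:rho} the map $u\mapsto e^{-sA}z+\Kk f(u)$ is a $\frac12$-contraction of $\{\|u\|_\beta\le2\rho\}$. As $\beta>0$, it is smooth with bounded derivatives. So its fixed point obeys $|\eta(s)|_r\le Ce^{-\beta s}$. Hence $B=\int_0^1df(\tau\eta)\,d\tau$ is integrable in $|\cdot|_r$, and Lemma~\ref{le:lin} with $\alpha=b$ gives the last claim. Uniqueness follows from Lemma~\ref{le:lin}(ii).
\end{proof}

We set $G^\infty(z)=\pi_-\eta_z(0)$. Next let $\lambda\in(a-b,0]$ be an eigenvalue, so that $\lambda\le a$, and let $c\in\ker(A-\lambda)$. By Lemma~\ref{le:lin} there is a unique $w_c$ on $[0,\infty)$ with
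\[
 \dot w_c+Aw_c=df(\eta_z)\bigl(w_c+e^{-\lambda s}c\bigr),\qquad\pi_+w_c(0)=0,
\]
and $|w_c(s)|_r=O(e^{-\alpha s})$ for all $\alpha\in(a,b+\lambda)$. Define
\[
 \Theta_\lambda(z)c=c+w_c(0).
\]
The sum $e^{-\lambda s}c+w_c$ solves the linearized equation along $\eta_z$. If it vanishes at $s=0$, it vanishes identically, and then $c=0$ because $\alpha>\lambda$. So $\Theta_\lambda(z)$ is injective.

\subsection{Expansions}

A {\bf monomial} is a function $\chi(s)=s^ne^{-\sigma s}$, where $n\ge0$ is an integer and $\sigma$ is an integer combination of eigenvalues. A continuous Banach space valued function on $[0,\infty)$ has an {\bf expansion of order $N$} if it is $O(e^{-Ns})$ plus a finite linear combination of monomials. Let $\Aa$ be the class of functions with expansions of every order. On $(-\infty,0]$ we use the variable $|s|$. For functions depending on $z$, all $O$-estimates in this subsection are meant in $|\cdot|_r$ for every $r$.

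The class $\Aa$ is closed under bounded multilinear maps. By Taylor's formula it contains $\Phi(y)$ if $y\in\Aa$ decays exponentially and $\Phi$ is smooth with bounded derivatives. If $y\in\Aa$ is $O(e^{-\mu s})$, then so is each monomial in its expansion.

\begin{lemma}\label{le:one}
Let $w=O(e^{C|s|})$ solve $\dot w+Aw=g$ on a half-line.
\begin{enumerate}
\item[\rm(i)] If $g$ has an expansion of order $N$, then $w$ has one of every order $N'<N$. If $g=O(e^{-N|s|})$, it consists of eigenmodes $e^{-\lambda_is}v_i$ with $Av_i=\lambda_iv_i$.
\item[\rm(ii)] If $g=Bw+g_0$ with $B,g_0\in\Aa$ and $B$ decays exponentially, then $w\in\Aa$.
\item[\rm(iii)] If $g=f(w)$ and $w$ decays exponentially, then $w\in\Aa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a source $s^ne^{-\sigma s}y$ with $y\in Y$ there is a solution of the form $e^{-\sigma s}$ times an $X$-valued polynomial. On $\ker(A-\sigma)$ it is found by integration. On the complement it is $e^{-\sigma s}\sum_i(-1)^i(\partial_s^is^n)(A-\sigma)^{-i-1}y$, where we use $Y\subset X^*$. Subtracting such solutions we may assume $g=O(e^{-N|s|})$.

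Pick $N''\in(N',N)$ such that $\pm N''$ are not eigenvalues. Split the spectrum at $N''$ for the forward half-line and at $-N''$ for the backward one. The operator $\Kk$ of this splitting, with $K=0$, gives a solution which is $O(e^{-N''|s|})$. What remains is an exponentially bounded solution of the homogeneous equation. By the spectral theorem it has an expansion in eigenmodes to all orders.

(ii), (iii) Let $\delta$ be a decay rate of $B$, respectively $w$. If $w$ has an expansion of order $N$, then $g$ has one of order $N+\delta$. In (iii) this uses Taylor's formula with $f(0)=0$ and $df(0)=0$. By (i), $w$ has an expansion of order $N+\delta/2$. Start with the empty expansion and iterate.
\end{proof}

Trajectories on $[0,T]$ require matched expansions at both ends. Call a function of $(s,T)$ {\bf elementary} if it has the form $\chi(\bar s)y(s)$ or $\chi(s)y(\bar s)$, with $\chi$ a monomial and $y\in\Aa$. Let $\Aa_2$ be the class of functions which, for every $N$, are a finite sum of elementary functions plus $O(e^{-NT})$, uniformly in $s\in[0,T]$. Their values at $s=0$ and at $s=T$ lie in $\Aa$ as functions of large $T$.

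\begin{lemma}\label{le:algebra}
The class $\Aa_2$ is closed under bounded multilinear maps. Let $y_1,y_2\in\Aa$ decay exponentially and take values in $\Bb_{2\rho}$, and let $w\in\Aa_2$ be $O(e^{-\delta T})$ with $\delta>0$. Then $f(y_1(s)+y_2(\bar s)+w)\in\Aa_2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be bounded and bilinear. For any $y_1,y_2\in\Aa$, with expansions $p_1,p_2$ of order at least $N$, we have
\begin{equation}\label{eq:product}
 \Pi(y_1(s),y_2(\bar s))=\Pi(p_1(s),y_2(\bar s))+\Pi((y_1-p_1)(s),p_2(\bar s))+O(e^{-NT}).
\end{equation}
This proves the first claim.

Taylor expansion in $w$ reduces the second claim to $\Phi(y_1(s)+y_2(\bar s))\in\Aa_2$, where $\Phi$ is $f$ or one of its derivatives. Let $\mathcal T_i$ take the Taylor polynomial of degree $n-1$ at $0$ in the variable $y_i$. Then
\[
 \Phi(y_1+y_2)=(\mathcal T_1+\mathcal T_2-\mathcal T_1\mathcal T_2)\Phi(y_1+y_2)+O(|y_1|_r^n\,|y_2|_r^n).
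\]
The remainder is $O(e^{-NT})$ for large $n$. Each other term is multilinear in members of $\Aa$ evaluated at $s$ or $\bar s$.
\end{proof}

The next proposition is the main tool for the complete expansion.

\begin{proposition}\label{prop:two}
Let $\beta>0$. Let $B_\pm\in\Aa$ decay exponentially and have norm at most $\kappa_0/2$. In \eqref{eq:lin} take $B=B_+(s)+B_-(\bar s)$ and a fixed $K$. If $g\in\Aa_2$, and $v,q\in\Aa$ as functions of $T$, then $w\in\Aa_2$.
\end{proposition}

\begin{proof}
Pick $\delta>0$ with $B_\pm(s)=O(e^{-5\delta s})$ and $\beta-5\delta>a$. Fix $N$. Say that data $(g,v,q)$, with $v,q\in\Aa$, have {\bf type $(\mu,\nu)$} if
\begin{itemize}
\item $g$ is $O(e^{-NT})$ plus a finite sum of elementary functions whose $s$-factor is $O(e^{-\mu s})$ and whose $\bar s$-factor is $O(e^{-\nu\bar s})$;
\item $v=O(e^{-\nu T})$ and $q=O(e^{-\mu T})$.
\end{itemize}
The given data have type $(\mu,\mu-\beta)$ for very negative $\mu$. We improve the type by subtracting elementary functions from $w$.

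\emph{At the left end.} Let the type be $(\mu,\nu)$ with $\mu-\nu=\beta$. Expand $v$ and the $\bar s$-factors of $g$ to order $\nu+4\delta$. The remainders, together with $q$, have type $(\mu,\nu+4\delta)$. The other terms are finite in number, and their monomials have exponents $\sigma\in[\nu,\nu+4\delta]$. Substituting $\bar s=T-s$, we write them as a sum of data
\[
 T^ie^{-\sigma T}\,(y(s),v_0,0),\qquad y\in\Aa,\quad y=O(e^{-\alpha s}),\quad\alpha=\mu-\sigma-\delta .
\]
Here $\alpha\in[\beta-5\delta,\beta-\delta]\subset(a,b)$. Lemma~\ref{le:lin} gives a solution $u=O(e^{-\alpha s})$ on $[0,\infty)$ of
\[
 \dot u+Au=B_+u+y,\qquad\pi_+u(0)=v_0,
\]
and $u\in\Aa$ by Lemma~\ref{le:one}(ii). The function $\tilde w=T^ie^{-\sigma T}u(s)$ is a sum of elementary functions with factors $O(e^{-(\mu-2\delta)s})$ and $O(e^{-(\nu-\delta)\bar s})$. Subtracting $\tilde w$ from $w$ removes the displayed data. It adds $B_-(\bar s)\tilde w$ to the source, and it adds to $q$ a member of $\Aa$ which is $O(e^{-(\mu-2\delta)T})$. The decomposition \eqref{eq:product}, taken to high order, preserves the bounds on both factors. So the new data have type $(\mu-2\delta,\nu+4\delta)$.

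\emph{At the right end.} Now let the type be $(\mu,\nu)$ with $\mu-\nu=\beta-6\delta$. Expand $q$ and the $s$-factors to order $\mu+4\delta$. The terms to be removed are
\[
 T^ie^{-\sigma T}\,(y(\bar s),0,q_0),\qquad y\in\Aa,\quad y(\bar s)=O(e^{\alpha\bar s}),\quad\alpha=\sigma-\nu+\delta,
\]
with $\sigma\in[\mu,\mu+4\delta]$. Again $\alpha\in[\beta-5\delta,\beta-\delta]$. Solve the problem with coefficients $B_-$ and $K$ and data $y,q_0$ on $(-\infty,0]$, in the variable $-\bar s$, and subtract as before. The new data have type $(\mu+4\delta,\nu-2\delta)$.

The two operations together raise both $\mu$ and $\nu$ by $2\delta$. After finitely many rounds all data are $O(e^{-NT})$. By Lemma~\ref{le:lin} with $\alpha=\beta$, the remaining part of $w$ is $O(e^{(\beta-N)T})$. As $N$ is arbitrary, $w\in\Aa_2$.
\end{proof}

\subsection{Backward trajectories}

The following alternative is of Merle--Zaag type \cite{MZ}; compare \cite{CM}. We prove the form that we need. Let $P_<,P_0,P_>$ be the spectral projections for the negative, zero and positive eigenvalues. Let $d_*$ be the least modulus of a nonzero eigenvalue.

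\begin{lemma}\label{le:ancient}
Let $\zeta:(-\infty,0]\to\Bb_\rho$ be a nonzero solution of \eqref{eq:local} tending to $0$ at $-\infty$. If $\zeta$ is fast, then $\zeta\in\Aa$ and \eqref{eq:fast} holds. If $\zeta$ is slow, then for every $\eps>0$ and all large $T$
\begin{equation}\label{eq:tempered}
 \|\zeta(\sigma)\|\le2e^{\eps|\sigma+T|}\|\gamma_T\|\qquad\text{for all }\sigma\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be fast. Then $\zeta\in\Aa$ by Lemma~\ref{le:one}(iii). Gronwall's inequality gives $\|\zeta(s+1)\|\le C\|\zeta(s)\|$, so $\lambda=\limsup T^{-1}\log\|\gamma_T\|$ is finite and negative. Hence $f(\zeta)=O(e^{3\lambda|s|/2})$. By Lemma~\ref{le:one}(i), $\zeta$ is a finite sum of eigenmodes plus $O(e^{4\lambda|s|/3})$. The dominant mode must have eigenvalue $\lambda$, which gives \eqref{eq:fast}.

Let $\zeta$ be slow. We may assume $\eps<d_*$. We have $\frac d{ds}P_0\zeta=P_0f(\zeta)$ and, since $\zeta$ is bounded,
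\begin{equation}\label{eq:hyp-part}
\begin{split}
 (1-P_0)\zeta(s)=e^{-sA}P_<\gamma&+\int_{-\infty}^se^{-(s-\sigma)A}P_>f(\zeta(\sigma))\,d\sigma\\
 &-\int_s^0e^{(\sigma-s)A}P_<f(\zeta(\sigma))\,d\sigma .
\end{split}
\end{equation}
Set $Z(s)=\max_{\sigma\le0}e^{-\eps|s-\sigma|}\|\zeta(\sigma)\|$. Then $\log Z$ is $\eps$-Lipschitz and $\|f(\zeta(\sigma))\|\le C\|\zeta(\sigma)\|e^{\eps|s-\sigma|}Z(s)$. By dominated convergence $(1-P_0)\zeta(s)=o(Z(s))$ as $s\to-\infty$. Together with the equation for $P_0\zeta$ this gives
\begin{equation}\label{eq:osc}
 \sup_{|s'-s|\le1}\|\zeta(s')-\zeta(s)\|=o(Z(s)).
\end{equation}
Let the maximum defining $Z(s)$ be attained at $\sigma(s)$. The Lipschitz property gives $Z(\sigma(s))=\|\zeta(\sigma(s))\|$.

Suppose $\sigma(s_n)$ stays bounded for some $s_n\to-\infty$. Then $Z(s_n)\le Ce^{\eps s_n}$, so $\|\zeta(\sigma)\|\le Ce^{\eps\sigma}$ on $[s_n,0]$ for all $n$. This contradicts slowness. Hence $\sigma(s)\to-\infty$. By \eqref{eq:osc} we get $\|\zeta(s')\|=(1+o(1))\|\zeta(\sigma(s))\|$ for $|s'-\sigma(s)|\le1$. If $|\sigma(s)-s|>1$ with $s$ very negative, moving $\sigma(s)$ one unit towards $s$ would increase the quantity being maximized. So $|\sigma(s)-s|\le1$, and therefore $Z(s)\le2\|\zeta(s)\|$. This is \eqref{eq:tempered}.
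\end{proof}

\section{Proofs}

\subsection{Proof of the backward $\lambda$-Lemma (Theorem~\ref{thm:main})}

As in \cite{W}, we find the preimage by solving a mixed Cauchy problem. Steps~1 and~2 hold for either sign of $\beta$.

\Step{1}{After a time shift we may assume that $\zeta$ takes values in $\Bb_\rho$ and that
\[
 \Dd=\{\gamma+y+h(y)\mid y\in X^+,\ \|y\|<\varkappa\},
\]
where $h$ is smooth with values in $X^-$, $h(0)=0$ and $\|dh\|\le1$.}

\begin{proof}
Pick $\tau_0$ with $\zeta(s)\in\Bb_\rho$ for $s\le-\tau_0$. By Lemma~\ref{le:lin}(ii) the map $v\mapsto\pi_-v(-\tau_0)$ is an isomorphism $E\to X^-$. Since $d\varphi_\tau$ maps $E(-\tau)$ onto $E(0)$, the set $\varphi_\tau^{-1}\Dd$ is a submanifold of codimension $m$ near $\gamma_\tau$. Its tangent space $L_\tau$ at $\gamma_\tau$ is complementary to $E(-\tau)$.

Fix $\alpha\in(\beta,b)$. Given $y\in X^+$ and $\tau>\tau_0$, solve the linearized equation on $[-\tau,-\tau_0]$ with $\pi_+u(-\tau)=y$ and $\pi_-u(-\tau_0)=0$. Lemma~\ref{le:lin} gives $\|u(s)\|\le Ce^{-\alpha(s+\tau)}\|y\|$. Hence, as $\tau\to\infty$,
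\[
 \|\pi_-u(-\tau)\|\le C\|y\|\int_0^{\tau-\tau_0}e^{(a-\alpha)\sigma}\|\zeta(\sigma-\tau)\|\,d\sigma=o(1)\|y\| .
\]
There is a unique $v\in E$ with $(u+v)(-\tau_0)\in L_{\tau_0}$, and it satisfies
\[
 \|v(-\tau)\|\le Ce^{\beta\tau}\|u(-\tau_0)\|\le Ce^{(\beta-\alpha)\tau}\|y\| .
\]
So the operator $y\mapsto(u+v)(-\tau)$ maps $X^+$ into $L_\tau$ and differs from the inclusion by $o(1)$. Its image is a graph over $X^+$ of slope $o(1)$. It equals $L_\tau$, because both have codimension $m$.

For a large $\tau$, replace $\zeta$ by $\zeta(\cdot-\tau)$ and $\Dd$ by a small neighborhood of $\gamma_\tau$ in $\varphi_\tau^{-1}\Dd$. This shifts $T$ by a constant and replaces the preimage by an open subset of it.
\end{proof}

If $b>0$, let $\eta=\eta_z$ and $\omega(s)=e^{-\beta s}$. If $b\le0$, let $\eta$ be the trajectory of the point $y$ in Theorem~\ref{thm:jets} and $\omega(s)=e^{\beta\bar s}$. In both cases $\omega\le1$. Set
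\[
 p(s)=\zeta(s-T),\qquad R=f(\eta+p)-f(\eta)-f(p)=\int_0^1\!\!\int_0^1d^2f(\tau\eta+\tau'p)(\eta,p)\,d\tau\,d\tau' .
\]

\Step{2}{For large $T$ there is a unique solution $\xi:[0,T]\to\Bb_{5\rho}$ with $\pi_+\xi(0)=z$ and $\xi(T)\in\Dd$. It has the form $\xi=\eta+p+w$ with $\sup\|w\|/\omega\to0$. It depends smoothly on the initial datum, and the graph of $G^T(z):=\pi_-\xi(0)$ is open in $\varphi_T^{-1}\Dd$.}

\begin{proof}
Set $\tilde h(y)=h(\pi_+\eta(T)+y)-\pi_-\eta(T)$. The conditions on $w$ are
\begin{equation}\label{eq:w}
\begin{gathered}
 \dot w+Aw=f(\eta+p+w)-f(\eta)-f(p),\\
 \pi_+w(0)=-\pi_+\gamma_T,\qquad\pi_-w(T)=\tilde h(\pi_+w(T)).
\end{gathered}
\end{equation}
Given $w$, let $u=\Psi(w)$ solve $\dot u+Au=f(\eta+p+w)-f(\eta)-f(p)$, subject to these boundary conditions on $u$. One determines first $\pi_+u$ and then $\pi_-u$.

For $w=0$ the three quantities $\sup\|R\|/\omega$, $\|\gamma_T\|/\omega(0)$ and $\|\tilde h(0)\|/\omega(T)$ tend to zero. If $\beta>0$, this holds because $\eta=O(e^{-bs})$ and $\gamma_T\to0$. If $\beta<0$, it holds because $\eta(s)\to0$ and $\gamma_T=O(e^{\alpha T})$ for $\alpha\in(a,\beta)$, by Lemma~\ref{le:lin}(ii). Thus $\sup\|\Psi(0)\|/\omega\to0$.

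Consider the ball $\sup\|w\|/\omega\le\min\{\rho,\varkappa/2\}$. On it \eqref{eq:key} and \eqref{eq:rho} give $\|\pi_+u(T)\|\le\varkappa/4+o(1)$, so $\Psi$ is defined for large $T$. Since $\tilde h$ is $1$-Lipschitz, the proof of \eqref{eq:key} shows that $\Psi$ is a $\frac12$-contraction of this ball. Its fixed point solves \eqref{eq:w}. By the uniform contraction principle it depends smoothly on the initial datum.

The difference of two solutions $\xi,\xi'$ solves \eqref{eq:lin} with zero data, where $K$ is an average of $dh$. So it vanishes. Finally, a point of $\varphi_T^{-1}\Dd$ close to the graph has its trajectory in $\Bb_{5\rho}$. By uniqueness it lies on the graph.
\end{proof}

Now let $b>0$. The graph of $G^T:\Bb^+\to X^-$ is connected, closed in $\Uu$, and open in $\varphi_T^{-1}\Dd$. It contains $\gamma_T$, because $p$ is the solution for $z=\pi_+\gamma_T$. So it is the component named in Theorem~\ref{thm:main}.

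\Step{3}{$|w(s)|_r\le Ce^{-\beta s}$ for every $r$.}

\begin{proof}
The derivative $\xi_j=d_z^j\xi$ solves \eqref{eq:lin} with $B=df(\xi)$ and $K=dh$. Its initial datum is the identity for $j=1$ and zero for $j>1$. Its source and terminal datum are sums of terms
\begin{equation}\label{eq:faa}
 d^if(\xi)(\xi_{j_1},\dots,\xi_{j_i})\qquad\text{and}\qquad d^ih\,(\pi_+\xi_{j_1}(T),\dots,\pi_+\xi_{j_i}(T))
\end{equation}
with $i\ge2$ and $j_1+\dots+j_i=j$. The derivatives of $h$ are taken at $\pi_+(\xi(T)-\gamma)$. This point tends to $0$, so they are bounded for large $T$. Since $\beta>0$, induction on $j$ gives $\|\xi_j\|_\beta\le C$. Now use Proposition~\ref{prop:stable}, and Step~2 for $j=0$.
\end{proof}

\Step{4}{For $\alpha\in(a,b)$, and also for $\alpha=a$ if $\zeta$ is fast,
\begin{equation}\label{eq:E}
 |w(s)|_r\le Ce^{-\alpha s}\Bigl(\|\gamma_T\|+e^{(\alpha-b)T}+\bigl[e^{-b\,\cdot}p\bigr]_\alpha\Bigr).
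\end{equation}}

\begin{proof}
Read \eqref{eq:w} as the linear problem \eqref{eq:lin} with
\[
 B=\int_0^1df(\eta+p+\tau w)\,d\tau,\qquad K=\int_0^1d\tilde h(\tau\pi_+w(T))\,d\tau,
\]
and with data $g=R$, $v=-\pi_+\gamma_T$, $q=\tilde h(0)$. By Step~3 and Proposition~\ref{prop:stable} we have $|K|_r\le C$ and
\[
 |B(s)|_r\le C(e^{-\beta s}+\|p(s)\|),\quad|R(s)|_r\le Ce^{-bs}\|p(s)\|,\quad|q|_r\le Ce^{-bT}.
\]
Apply Lemma~\ref{le:lin}(iii).
\end{proof}

By construction
\begin{equation}\label{eq:diff}
 G^T-G^\infty=\xi(0)-\eta(0)=\gamma_T+w(0).
\end{equation}
Since $\sup_{s\in[0,T]}e^{(\beta-b)s}\|\zeta(s-T)\|\to0$, estimate \eqref{eq:E} with $\alpha=\beta$ proves Theorem~\ref{thm:main}.\qed

\medskip
For later use we write the equation for $w$ as
\begin{equation}\label{eq:w2}
 \dot w+Aw=df(\eta)w+H_1w+H_2\eta,
\end{equation}
where $H_2\eta=R$ and
\[
 H_1=\int_0^1\bigl(df(\eta+p+\tau w)-df(\eta)\bigr)d\tau,\qquad
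 H_2=\int_0^1\bigl(df(\tau\eta+p)-df(\tau\eta)\bigr)d\tau .
\]
Both $H_1$ and $H_2$ are smooth functions of $(\eta,p,w)$ which vanish for $p=w=0$.

\subsection{Proof of the expansion in the fast case (Theorem~\ref{thm:fast})}

By \eqref{eq:E} with $\alpha=\beta$ we have, for all small $\delta>0$,
\begin{equation}\label{eq:small}
 |w(s)|_r\le Ce^{-\delta T-\beta s}.
\end{equation}

\Step{I}{Proof of (a).}

\begin{proof}
By Lemma~\ref{le:one}(iii), $\eta$ and $\zeta$ lie in $\Aa$. Read \eqref{eq:w} as problem \eqref{eq:lin} with $B=df(\eta)+df(p)$, $K=dh(0)$, $v=-\pi_+\gamma_T$, and
\begin{align*}
 g(w)&=f(\eta+p+w)-f(\eta)-f(p)-Bw,\\
 q(w)&=\tilde h(\pi_+w(T))-K\pi_+w(T).
\end{align*}
Set $w_1=0$ and let $w_{n+1}$ solve the linear problem with data $(g(w_n),v,q(w_n))$. We claim that
\[
 w_n\in\Aa_2\qquad\text{and}\qquad|w(s)-w_n(s)|_r\le Ce^{-n\delta T-\beta s}.
\]
For $n=1$ this is \eqref{eq:small}. Assume it for $n$. Then $g(w_n)\in\Aa_2$ by Lemma~\ref{le:algebra}, and $q(w_n)\in\Aa$ by Taylor expansion of $h$ at $0$. So $w_{n+1}\in\Aa_2$ by Proposition~\ref{prop:two}. For $u$ on the segment from $w$ to $w_n$,
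\[
 |df(\eta+p+u)-df(\eta)-df(p)|_r\le C\bigl(|\eta|_r\|p\|+|u|_r\bigr)\le Ce^{-\delta T}.
\]
Likewise $|d\tilde h(\pi_+u(T))-K|_r\le Ce^{-\delta T}$. Lemma~\ref{le:lin} with $\alpha=\beta$, applied to $w-w_{n+1}$, completes the induction.

Thus $w\in\Aa_2$, and $G^T-G^\infty\in\Aa$ by \eqref{eq:diff}. The exponents are positive by \eqref{eq:small}.
\end{proof}

\Step{II}{Proof of (b) and (c).}

\begin{proof}
We have $e^{(a-b)s}\|p(s)\|\le Ce^{(a-b)s+\lambda\bar s}$. Inserting this in \eqref{eq:E} with $\alpha=a$ proves (c).

Let $\lambda>a-b$. Fix $\alpha\in(a,b+\lambda)$ and take $\delta$ small, in particular $\delta<\alpha-a$. By \eqref{eq:E} we have $|w(s)|_r\le Ce^{\lambda T-\alpha s}$. By \eqref{eq:small} we have $|H_1|_r\le Ce^{-\delta\bar s}$. Moreover
\[
 R-df(\eta)p=\int_0^1(1-\tau)\bigl(d^2f(\eta+\tau p)-d^2f(\tau p)\bigr)(p,p)\,d\tau
\]
is $O(e^{-bs}\|p\|^2)$ in $|\cdot|_r$. Together with \eqref{eq:fast} these bounds give
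\[
 \bigl|H_1w+R-e^{\lambda\bar s}df(\eta)c\bigr|_r\le Ce^{(\lambda-\delta)T-(\alpha-\delta)s}.
\]
By \eqref{eq:w2} the difference $w'=w-e^{\lambda T}w_c$ solves \eqref{eq:lin} with $B=df(\eta)$, $K=0$, and this source. Its initial datum is $-\pi_+\gamma_T=O(e^{(\lambda-\delta)T})$, since $c\in X^-$. Its terminal datum is $O(e^{(\lambda-\alpha)T})$. Lemma~\ref{le:lin} with weight $\alpha-\delta$ gives $|w'(0)|_r\le Ce^{(\lambda-\delta)T}$. Now (b) follows from \eqref{eq:diff} and \eqref{eq:fast}.
\end{proof}

\subsection{Proof of the expansion in the slow case (Theorem~\ref{thm:slow})}

Abbreviate $\ell=\|\gamma_T\|$ and $c=c_T$, so that $\|c\|\le\ell$. Evaluate \eqref{eq:tempered} at a point where $\zeta\ne0$. This shows that $e^{-\eps T}=O(\ell^j)$ for all $\eps>0$ and all $j$.

A function on $(-\infty,T]$, or on $[0,T]$, is called $O_j$ if it is $O(\ell^je^{\eps|s|})$ for every $\eps>0$. A function on $[0,T]$ is called $\widetilde O_j$ if it is $O(\ell^je^{-\alpha s})$ for every $\alpha<b$. Both conditions are meant in $|\cdot|_r$ for every $r$. Note that $\widetilde O_j$ implies $O_j$, and that a product of $O_i$ and $\widetilde O_j$ is $\widetilde O_{i+j}$. By \eqref{eq:tempered} and \eqref{eq:E} we have $p=O_1$ and $w=\widetilde O_1$. Below, a polynomial in $c$ has no constant term, and its coefficients do not depend on $T$, $\zeta$ or $\Dd$.

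\Step{I}{$p=p^{(j)}+O_{j+1}$, where $p^{(j)}$ is a polynomial in $c$ of degree at most $j$ whose coefficients are polynomials in $s$. Moreover $p^{(1)}=c$.}

\begin{proof}
Start with $p^{(0)}=0$ and assume the claim for $j$. The Taylor series of $f$ begins with quadratic terms. Hence $f(p)=F+O_{j+2}$, where $F$ is a polynomial in $c$ and $s$ of degree at most $j+1$ in $c$. Insert this in \eqref{eq:hyp-part} and in the equation for $P_0\zeta$. We obtain $p=p^{(j+1)}+O_{j+2}$ with
\[
 p^{(j+1)}(s)=c+\int_0^sP_0F\,d\sigma+\int_{-\infty}^se^{-(s-\sigma)A}P_>F\,d\sigma-\int_s^\infty e^{(\sigma-s)A}P_<F\,d\sigma ,
\]
which is again a polynomial in $s$. Here we dropped the term $e^{\bar sA}P_<\gamma$ and extended the last integral from $T$ to $\infty$. Both errors are $O(T^ne^{-d_*\bar s})$ for some $n$. For small $\eps$ this is $O(T^ne^{-\eps T}e^{\eps|s|})$, hence $O_{j+2}$. For $j=0$ we have $F=0$, so $p^{(1)}=c$.
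\end{proof}

\Step{II}{$w=w^{(j)}+\widetilde O_{j+1}$, where $w^{(j)}$ is a polynomial in $c$ of degree at most $j$. Its coefficients are functions of $(s,z)\in[0,\infty)\times\Bb^+$ which are $O(e^{-\alpha s})$ in $|\cdot|_r$ for all $r$ and all $\alpha<b$.}

\begin{proof}
Start with $w^{(0)}=0$ and assume the claim for $j$. Expand $H_1$ and $H_2$ in $(p,w)$ by Taylor's formula. Then $H_1$ is a polynomial in $c$ up to $O_{j+1}$. Since $H_2$ does not involve $w$, Step~I shows that it is a polynomial in $c$ up to $O_{j+2}$. Therefore
\[
 H_1w+H_2\eta=F+\widetilde O_{j+2},
\]
where $F$ is a polynomial in $c$ of degree at most $j+1$ with coefficients as in the claim. Let $w^{(j+1)}$ solve \eqref{eq:lin} on $[0,\infty)$ with $B=df(\eta)$, source $F$, and initial datum $-\pi_+p^{(j+1)}(0)$. By Lemma~\ref{le:lin} it is a polynomial of the required kind.

By \eqref{eq:w2} the difference $w-w^{(j+1)}$ solves \eqref{eq:lin} on $[0,T]$ with $K=0$. The source is $\widetilde O_{j+2}$, the initial datum is $O(\ell^{j+2})$, and the terminal datum is $O(e^{-\alpha'T})$ for every $\alpha'<b$. Since $e^{(\alpha-\alpha')T}=O(\ell^{j+2})$ for $\alpha<\alpha'$, Lemma~\ref{le:lin} shows that the difference is $\widetilde O_{j+2}$.
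\end{proof}

In both steps the terms of degree $i$ are computed from terms of lower degree and from $p^{(i)}$. So they do not change once $j\ge i$. Let $Q_i$ be the part of degree $i$ of $p^{(j)}(0)+w^{(j)}(0)$; it lies in $X^-$ by the choice of the initial datum. Then \eqref{eq:diff} gives the expansion. In Step~II with $j=0$ we have $F=df(\eta)c$, so $w^{(1)}=w_c$ and $Q_1=\Theta_0$. Step~I at $s=0$ gives $\gamma_T=c+O(\ell^2)$. The last assertion of Theorem~\ref{thm:slow} follows because $\Theta_0(z)$ is injective.\qed

\subsection{Proof of convergence along the stable set (Theorem~\ref{thm:jets})}

Steps~1 and~2 of the proof of Theorem~\ref{thm:main} provide $G^T$ and $\xi$, with $\|\xi(s)\|\le\|\eta(s)\|+Ce^{\beta\bar s}$. So $I_\alpha$ is bounded for every $\alpha\in(a,b)$ in all linear problems below.

Let $j\ge1$ with $jb>a$. Then $jb-\eps\in(a,b)$ for small $\eps>0$. Let $\xi_j$ be the $j$-th derivative of $\xi$ at $z$. By \eqref{eq:faa}, Lemma~\ref{le:lin} and induction on $j$,
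\[
 \|\xi_j(s)\|\le Ce^{-(jb-\eps)s}\qquad\text{for every }\eps>0 .
\]
Define $\eta_j$ by the same recursion on $[0,\infty)$, with $\eta$ in place of $\xi$ and no terminal condition. By Lemma~\ref{le:lin}(ii) it exists, obeys the same bound, and depends only on $y$. Set $\xi_0=\xi$, $\eta_0=\eta$, $G^\infty_j(y)=\pi_-\eta_j(0)$, and $\Delta_j=\xi_j-\eta_j$. We claim that
\[
 \|\Delta_j(s)\|\le Ce^{\alpha\bar s}e^{-(jb-\eps)T}\qquad\text{for all }\alpha\in(a,b),\ \eps>0 .
\]
The difference $\Delta_0$ solves \eqref{eq:lin} with $g=0$, $v=0$, $K=0$ and bounded $q$. This gives the claim for $j=0$.

For $j\ge1$ the difference $\Delta_j$ solves \eqref{eq:lin} with $B=df(\eta)$, $v=0$, $K=0$, and $q=O(e^{-(jb-\eps)T})$. Each term of its source is bounded by $C\|\Delta_i\|$, for some $i<j$, times a product of norms of $\xi_l$ or $\eta_l$ whose indices add up to $j-i$. Since $b\le0$, this product is $O(e^{-((j-i)b-\eps)T})$. The claim follows by induction from Lemma~\ref{le:lin}. Taking $s=0$ and $\alpha$ close to $a$ proves the theorem.\qed

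\subsection{Proof of the optimal uniform rate (Corollary~\ref{cor})}

Here $a=\lambda_k<0<b$. Set $\delta=d_*/2$ and take $\rho$ so small that also $2c_1\|df\|\le\delta$ on $\Bb_{5\rho}$. Then $I_\alpha=0$ for $|\alpha|\le\delta$.

\Step{I}{Derivatives in $\gamma$ and $z$.}

\begin{proof}
Let $z\in\Bb^+$ and $q\in X^-\cap\Bb_\rho$, and let $|\cdot|_r$ now refer to the parameter $(q,z)$. With $K=0$, the map $\xi\mapsto e^{-sA}z+e^{\bar sA}q+\Kk f(\xi)$ is a $\frac12$-contraction of the ball of radius $4\rho$ in $C^0([0,T],X)$. So its fixed point obeys $|\xi(s)|_r\le C$.

Regard $\xi$ as the solution of a linear problem and split it into the parts with data $z$ and $q$. Lemma~\ref{le:lin} with $\alpha=\pm\delta$ gives $|\xi(s)|_r\le C(e^{-\delta s}+e^{-\delta\bar s})$. Hence $\xi-\eta_z$ solves \eqref{eq:lin} with $\int|B|_r\le C$, $g=0$, $v=0$ and bounded terminal datum. Set $G^T_q(z)=\pi_-\xi(0)$. Lemma~\ref{le:lin} with $\alpha=a$ gives
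\begin{equation}\label{eq:unif}
 |G^T_q-G^\infty|_r\le Ce^{aT}.
\end{equation}
For $q=\pi_-\gamma$ the same lemma, applied to $\xi-p$, gives $\|\xi(T)-\gamma\|\le Ce^{-\beta T}$ uniformly in $\gamma\in S$. So for $T>T_0$ we have $\xi(T)\in\Dd_\gamma$ and $G^T_\gamma=G^T_q$.
\end{proof}

\Step{II}{Derivatives in $T$ and the $L^2$ estimate.}

\begin{proof}
We rescale time as in \cite[\S3.4]{Henry}. For $\tau\in(\frac12,2)$ the path $\sigma\mapsto\varphi_{\tau\sigma}y$ is the fixed point in $C^0([0,1],X)$ of
\[
 u\mapsto e^{-\sigma\tau A}y+\tau\int_0^\sigma e^{-(\sigma-\sigma')\tau A}f(u(\sigma'))\,d\sigma' .
\]
The operators $(\sigma A)^je^{-\sigma\tau A}$ obey the same bounds as $e^{-\sigma\tau A}$, up to constants. So for small $\rho$ the map $(\tau,y)\mapsto\varphi_\tau y$ has bounded derivatives on $(\frac12,2)\times\Bb_{5\rho}$, and $d\varphi_\tau=e^{-\tau A}+O(\rho)$.

The solution $\xi$ of length $T+\tau$ satisfies $\|\pi_+\xi(\tau)\|\le e^{-b/2}\rho+C\rho^2<\rho$. By uniqueness $\xi(\tau)$ lies on the graph of $G^T_q$. Thus $u=G^{T+\tau}_q(z)$ is a zero of
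\[
 \Xi^T(\tau,q,z,u)=\pi_-\varphi_\tau(u+z)-G^T_q\bigl(\pi_+\varphi_\tau(u+z)\bigr).
\]
The same holds for $T=\infty$. The derivative $\partial_u\Xi^T=e^{-\tau A}|_{X^-}+O(\rho)$ has a uniformly bounded inverse. The implicit function theorem gives a smooth family of zeros. These zeros yield solutions of the mixed problem, so by uniqueness the family is $G^{T+\tau}_q(z)$.

Its derivatives in $(\tau,q,z)$ are universal polynomials in $(\partial_u\Xi^T)^{-1}$ and the derivatives of $\Xi^T$. The latter are bounded uniformly in $T$. By \eqref{eq:unif} they differ from those of $\Xi^\infty$ by $O(e^{aT})$, and so do the points at which they are evaluated. Hence every derivative of $G^{T+\tau}_q-G^\infty$ is $O(e^{aT})$.

In particular
\[
 dG^{T+1}_q(z)=-(\partial_u\Xi^T)^{-1}\,(\pi_--dG^T_q\,\pi_+)\;d\varphi_1\bigl(G^{T+1}_q(z)+z\bigr)\big|_{X^+}.
\]
Solve the linearized equation on $(0,1]$ by contraction in the norm $\sup s^{1/2}\|v(s)\|$, as in \cite[\S3.2]{W}. This is possible since $\int_0^s(s-\sigma)^{-3/4}\sigma^{-1/2}d\sigma\le Cs^{-1/2}$. It shows that $d\varphi_1(y)$ extends to an element of $\Ll(L^2,X)$ which is bounded and Lipschitz in $y\in\Bb_{5\rho}$. Subtracting the formula for $T=\infty$ gives the $L^2$ estimate.
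\end{proof}

\Step{III}{Optimality.}

\begin{proof}
Let $P$ be the projection onto $\ker(A-a)$, and let $q\ne0$ be a small element of this space. Let $\zeta$ be the trajectory in the local unstable manifold with $\pi_-\zeta(0)=q$. Lemma~\ref{le:lin}(ii), first with $\alpha=-\delta$ and then with $\alpha=a$, gives $\|\zeta(s)\|\le C\|q\|e^{-as}$. Hence
\[
 \lim_{s\to-\infty}e^{as}P\zeta(s)=q-\int_{-\infty}^0e^{as}Pf(\zeta(s))\,ds=q+O(\|q\|^2)\ne0 .
\]
So $\lambda=a>a-b$ for this trajectory. Let $\gamma$ be the point where it crosses $S$. Theorem~\ref{thm:fast}(b) and injectivity of $\Theta_a(z)$ give the nonzero limit.
\end{proof}

\end{document}
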